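\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cald}{\mathcal D}
\newcommand{\calr}{\mathcal R}
\newcommand{\Gat}{\mathcal G_m^{1,G}(H)}
\newcommand{\Fre}{C_m^{1,G}(H)}
\newcommand{\Gra}{\widetilde C_m^{1,G}(H)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Mild solutions of semilinear elliptic equations in Hilbert spaces:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

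\begin{abstract}
This paper gives a short proof of the theorem of Federico and Gozzi on
existence and uniqueness of $G$-differentiable mild solutions to semilinear
elliptic equations in Hilbert spaces. The nonlinear term is taken as the
unknown. The theorem then reduces to a mean value inequality and to one
contraction in a space of real continuous functions; no space of gradients has
to be proved complete, and all integrals are scalar. The Gateaux part of the
theorem is obtained in full, under fewer assumptions. The Fr\'echet part, as
originally stated, is shown to be false for unbounded $G$, already for the
stochastic heat equation. It is proved as stated when the operators $G(x)$ are
bounded, and when $G$ is constant and the growth exponent is zero. It is proved
in all cases when increments are measured in the graph norm of $G(x)$.
\end{abstract}

\tableofcontents

\section{Introduction}

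When a stochastic PDE or a stochastic delay equation is controlled over an
infinite horizon, dynamic programming leads to a stationary
Hamilton-Jacobi-Bellman equation on a Hilbert space. If the control acts only
on the drift, the equation is semilinear, and the candidate optimal feedback is
computed from the derivatives of the solution along the controlled directions.
One therefore wants solutions that have these derivatives.

We recall three methods for such equations; the book \cite{FGS} treats all of
them.
\begin{itemize}
\item Viscosity solutions \cite{Lions,Swiech} reach fully nonlinear equations,
but do not by themselves provide derivatives.
\item Backward stochastic differential equations \cite{FT04} give
differentiable solutions, provided that the control acts only in directions
where the noise acts.
\item Fixed point arguments give differentiable solutions when the transition
semigroup of the linear part is smoothing; see
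\cite{DaPrato,GR,Cerrai,Masiero}. Federico and Gozzi \cite{FG} proved a general
theorem of this kind, in which smoothing is required only along a family of
possibly unbounded operators $G(x)$. Recent work treats Ornstein-Uhlenbeck
semigroups with partial smoothing, for large discount factors in \cite{BG} and
for all positive ones in \cite{BF}.
\end{itemize}

Our subject is the main theorem of \cite{FG}, namely Theorem~3.8 there, with its
strong Feller variant, Theorem~3.10.\footnote{Statements and numbers from
\cite{FG} are those of the arXiv text.} Each has a Gateaux part (i) and a
Fr\'echet part (ii). We have two aims:
\begin{itemize}
\item to give a simpler proof, which uses no result of \cite{FG};
\item to correct part (ii), which cannot be proved in its original generality
because it is false.
\end{itemize}

Let us describe the equation and the idea. In a Hilbert space $H$, consider
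\begin{equation}\label{eq:pde}
\lambda v(x)-\tfrac12\,\mathrm{Tr}[Q(x)D^2v(x)]-\ip{Ax+b(x)}{Dv(x)}
=F_0(x,v(x),\nabla^Gv(x)),\qquad x\in H.
\end{equation}
Write $N(v)$ for the right hand side, and $R_\lambda$ for the Laplace transform
of the transition semigroup. A mild solution is a solution of
$v=R_\lambda N(v)$. To apply the contraction principle to $R_\lambda N$, one
must know that a space of $G$-differentiable functions is complete. For variable
unbounded $G$ this takes a separate argument \cite[Prop.~2.11]{FG}. The proof
of \cite[Th.~3.8]{FG} doubles the unknown instead. It solves a system for a
function and a vector field, in a product space whose second factor consists of
weakly continuous fields, and then identifies the field with the $G$-gradient of
the function. A system for pairs is also used in \cite[Sec.~4]{BG}.

We compose the two maps in the other order and solve
\begin{equation}\label{eq:source}
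\psi=N(R_\lambda\psi).
\end{equation}
The unknown is now one real continuous function, and no limit of gradients has
to be identified. The solution $v=R_\lambda\psi$ is differentiable because it is
in the range of $R_\lambda$. The Gateaux, Fr\'echet and strong Feller statements
all come from the same contraction.

Both ingredients of the proof have precedents. The substitution
$v=R_\lambda\psi$ is classical in the perturbation theory of resolvents. Da
Prato, Flandoli, Priola and R\"ockner use it in \cite[Sec.~2.1]{DFPR} for linear
first order perturbations of an Ornstein-Uhlenbeck operator, with $G=I$. The use
of the pseudoinverse of $G$ to dominate difference quotients comes from the
proof of \cite[Prop.~2.9]{FG}; for a constant operator, see also
\cite[Sec.~3]{BF}. What we add is the observation that these two devices suffice
for the general theorem, together with the correct Fr\'echet statement and the
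counterexamples.

Section~\ref{sec:pre} contains the definitions and the mean value inequality.
The theorem is stated and proved in Section~\ref{sec:mild}.
Section~\ref{sec:ex}, which the proof does not use, shows why part (ii) has to
be corrected.

\section{Preliminaries}\label{sec:pre}

\subsection{Spaces and notation}

Throughout, $H$ and $K$ are real separable Hilbert spaces and $m\ge0$ is fixed.
For a function $f$ on $H$ with values in $\R$ or in $K$, we set
\[
w(x):=1+|x|^m,\qquad \|f\|:=\sup_{x\in H}\frac{|f(x)|}{w(x)},
\]
with $w\equiv2$ if $m=0$. The real functions with $\|f\|<\infty$ that are
continuous, respectively Borel measurable, form the Banach spaces $C_m(H)$ and
$B_m(H)$.

For each $x\in H$ we are given a closed, densely defined linear operator
$G(x):\cald(G(x))\subseteq K\to H$. Its domain is a Banach space for the graph
norm $|k|_x:=|k|+|G(x)k|$. Its pseudoinverse $G(x)^{-1}$ is the linear map that
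sends a vector in the range of $G(x)$ to its preimage of least norm, that is, to
its unique preimage orthogonal to $\ker G(x)$.

\subsection{$G$-derivative}

The following notion goes back to \cite{FT05} for bounded operators and to
\cite[Def.~2.2]{FG} in general.

\begin{Definition}
A function $f:H\to\R$ is $G$-Gateaux differentiable if for each $x\in H$ there
is a vector $\nabla^Gf(x)\in K$ such that
\[
\lim_{t\to0}\frac{f(x+tG(x)k)-f(x)}{t}=\ip{\nabla^Gf(x)}{k},
\qquad \forall k\in\cald(G(x)).
\]
It is $G$-Fr\'echet differentiable if, moreover, for each $x\in H$ the remainder
\[
\rho_x(f,k):=f(x+G(x)k)-f(x)-\ip{\nabla^Gf(x)}{k},\qquad k\in\cald(G(x)),
\]
is $o(|k|)$ as $|k|\to0$.
\end{Definition}

\begin{Definition}\leavevmode
\begin{enumerate}[(i)]
\item $\Gat$ is the space of $G$-Gateaux differentiable $f\in C_m(H)$ such that
$\|\nabla^Gf\|<\infty$ and $\ip{\nabla^Gf(\cdot)}{k}$ is continuous for each
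$k\in K$.
\item $\Gra$ is the space of $f\in\Gat$ such that $\nabla^Gf$ is norm continuous
and, for each $x\in H$, $\rho_x(f,k)=o(|k|_x)$ as $|k|_x\to0$.
\item $\Fre$ is the space of $G$-Fr\'echet differentiable $f\in\Gat$ such that
$\nabla^Gf$ is norm continuous.
\end{enumerate}
\end{Definition}

The first and third spaces are those of \cite[Def.~2.5]{FG}.\footnote{For the
first space, the growth condition is imposed there on each function
$\ip{\nabla^Gf(\cdot)}{k}$. This is equivalent, by the uniform boundedness
principle.} We always have $\Fre\subseteq\Gra$. If every $G(x)$ is bounded, the
two spaces coincide, since $|\cdot|_x$ and $|\cdot|$ are then equivalent norms.

\begin{Assumption}\label{as:G}
The operators $G(x)$ have a common range $\calr_G$, and $y\mapsto G(y)^{-1}h$ is
locally bounded on $H$ for each $h\in\calr_G$.
\end{Assumption}

Under this assumption, since segments are compact,
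\[
M(x,h):=\sup_{|r|\le1}\,w(x+rh)\,|G(x+rh)^{-1}h|<\infty,
\qquad\forall x\in H,\ \forall h\in\calr_G.
\]

\begin{Lemma}\label{lem:mv}
Let Assumption~\ref{as:G} hold. For $f\in\Gat$, $x\in H$, $h\in\calr_G$ and
$|t|\le1$,
\[
|f(x+th)-f(x)|\le |t|\,M(x,h)\,\|\nabla^Gf\|.
\]
\end{Lemma}

\begin{proof}
At $y=x+rh$ we have $h=G(y)G(y)^{-1}h$, so the real function $r\mapsto f(x+rh)$
has derivative $\ip{\nabla^Gf(y)}{G(y)^{-1}h}$. Apply the mean value theorem.
\end{proof}

\section{Existence and uniqueness of mild solutions}\label{sec:mild}

The coefficients $A$, $b$, $Q$ of \eqref{eq:pde} enter only through the
transition semigroup $(P_s)$ of the linear part. Set
\[
R_\lambda\psi(x):=\int_0^\infty e^{-\lambda s}P_s[\psi](x)\,ds,
\qquad N(v)(x):=F_0(x,v(x),\nabla^Gv(x)).
\]
Formally, $R_\lambda$ inverts the left hand side of \eqref{eq:pde}. This leads
to the following definition \cite[Def.~3.1]{FG}.

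\begin{Definition}
A mild solution to \eqref{eq:pde} in one of the spaces $\Gat$, $\Gra$, $\Fre$ is
an element $v$ of that space such that $v=R_\lambda N(v)$ at every point of $H$.
\end{Definition}

\begin{Assumption}\label{as:F}
There are $L,L'>0$ such that $F_0:H\times\R\times K\to\R$ satisfies, for all
values of the arguments,
\begin{align*}
|F_0(x,y,z)-F_0(x,y',z')|&\le L\,(|y-y'|+|z-z'|),\\
|F_0(x,y,z)|&\le L'\,(w(x)+|y|+|z|).
\end{align*}
\end{Assumption}

\begin{Assumption}\label{as:P}\leavevmode
\begin{enumerate}[(i)]
\item For each $s>0$, $P_s$ is a linear map from $C_m(H)$ into $\Gat$.
\item The function $s\mapsto P_s[\psi](x)$ is measurable for all
$\psi\in C_m(H)$ and $x\in H$.
\item There are $C>0$, $a,a_G\in\R$ and a function
$\gamma_G\in L^1_{loc}([0,\infty),\R_+)$, bounded near $+\infty$, such that for
all $s>0$ and $\psi\in C_m(H)$\,\footnote{In \cite[Assumption~3.6(iv)]{FG} the
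condition on $\gamma_G$ is misprinted as $\gamma_G\in\R$. The notation
$\gamma_G(s)$ there, and \cite[Cor.~4.12]{FG}, show that the present condition
is meant.}
\[
\|P_s[\psi]\|\le Ce^{as}\|\psi\|,\qquad
\|\nabla^GP_s[\psi]\|\le\gamma_G(s)e^{a_Gs}\|\psi\|.
\]
\end{enumerate}
\end{Assumption}

For $\lambda>a\vee a_G$ put
\[
g(s):=\gamma_G(s)e^{-(\lambda-a_G)s},\qquad
c(\lambda):=\frac{C}{\lambda-a}+\int_0^\infty g(s)\,ds .
\]
The function $c$ is finite and decreases to $0$ as $\lambda\to\infty$. Let
$\lambda_0:=\inf\{\lambda>a\vee a_G:\ Lc(\lambda)<1\}$.

\begin{Theorem}\label{th:main}
Let Assumptions~\ref{as:G}, \ref{as:F} and \ref{as:P} hold, and let
$\lambda>\lambda_0$.
\begin{enumerate}[(i)]
\item Suppose that $F_0$ is sequentially continuous when $K$ carries its weak
topology. Then \eqref{eq:pde} has exactly one mild solution in $\Gat$.
\item Suppose that $F_0$ is continuous and that $P_s(C_m(H))\subseteq\Fre$ for
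all $s>0$. Then \eqref{eq:pde} has exactly one mild solution in $\Gra$. It
belongs to $\Fre$, and so is the unique mild solution there, in each of the
following cases:
\begin{enumerate}[(a)]
\item every $G(x)$ is bounded;
\item $G$ is constant, possibly unbounded, and $m=0$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Proof of (i).}

\smallskip
\textbf{1.} \emph{The linear map $R_\lambda$ sends $C_m(H)$ into $\Gat$, and}
\begin{equation}\label{eq:res}
\|R_\lambda\psi\|+\|\nabla^GR_\lambda\psi\|\le c(\lambda)\|\psi\|.
\end{equation}
We may assume $\|\psi\|\le1$. Let $f_s:=e^{-\lambda s}P_s[\psi]$ and
$u:=R_\lambda\psi$, so that $\|f_s\|\le Ce^{-(\lambda-a)s}$ and
$\|\nabla^Gf_s\|\le g(s)$. Then $\|u\|\le C/(\lambda-a)$, and $u$ is continuous
by dominated convergence. Let $x\in H$, $k\in\cald(G(x))$ and $h:=G(x)k$. By
Lemma~\ref{lem:mv}, the quotients $(f_s(x+th)-f_s(x))/t$ with $0<|t|\le1$ are
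dominated by $M(x,h)g(s)$. Hence
\begin{equation}\label{eq:grad}
\lim_{t\to0}\frac{u(x+tG(x)k)-u(x)}{t}=\int_0^\infty\ip{\nabla^Gf_s(x)}{k}\,ds .
\end{equation}
The integrand is measurable in $s$: for $k\in\cald(G(x))$ as a limit of those
quotients, and for every $k\in K$ by density. So the right hand side is a linear
functional of $k\in K$, of norm at most $w(x)\int_0^\infty g(s)\,ds$. For fixed
$k$ it is continuous in $x$, by dominated convergence. Thus it equals
$\ip{\nabla^Gu(x)}{k}$ for all $k\in K$, and the claim follows.

\smallskip
\textbf{2.} \emph{Equation \eqref{eq:source} has exactly one solution
$\psi\in C_m(H)$.}

If $v\in\Gat$ and $x_n\to x$, then $v(x_n)\to v(x)$ and
$\nabla^Gv(x_n)\rightharpoonup\nabla^Gv(x)$. By the continuity and growth of
$F_0$, it follows that $N(v)\in C_m(H)$. So $NR_\lambda$ maps $C_m(H)$ into
itself. It is a contraction, since Assumption~\ref{as:F} and \eqref{eq:res} give
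\[
\|N(R_\lambda\psi_1)-N(R_\lambda\psi_2)\|\le Lc(\lambda)\,\|\psi_1-\psi_2\| .
\]

\textbf{3.} \emph{The function $v:=R_\lambda\psi$ is the unique mild solution.}

We have $N(v)=\psi$, hence $v=R_\lambda N(v)$. If $v'$ is any mild solution, then
$N(v')\in C_m(H)$ solves \eqref{eq:source}. Therefore $N(v')=\psi$ and
$v'=R_\lambda\psi=v$.

\medskip
\emph{Proof of (ii).}
Since $F_0$ is continuous, $N$ maps $\Gra$ into $C_m(H)$. Steps 2 and 3 will
therefore give the result once we show that the function $u$ of Step 1 lies in
$\Gra$, and in $\Fre$ in case (b). In case (a) these two spaces are equal.

If $x_n\to x$ and $|k_n|\le1$, then by dominated convergence
\[
\ip{\nabla^Gu(x_n)-\nabla^Gu(x)}{k_n}
=\int_0^\infty\ip{\nabla^Gf_s(x_n)-\nabla^Gf_s(x)}{k_n}\,ds\longrightarrow0 .
\]
As the $k_n$ are arbitrary, $\nabla^Gu$ is norm continuous.

To estimate the remainder, fix $x$ and take nonzero $k_n\in\cald(G(x))$ with
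$\varepsilon_n\to0$, where $\varepsilon_n:=|k_n|$ in case (b) and
$\varepsilon_n:=|k_n|_x$ otherwise. We claim that, for some constant $\kappa$,
\begin{equation}\label{eq:unif}
M(x,G(x)k_n)\le\kappa\,\varepsilon_n,\qquad\forall n.
\end{equation}
In case (b) we can take $\kappa=2$, since $|G^{-1}Gk|\le|k|$. Otherwise,
consider the linear maps $B_y:=G(y)^{-1}G(x)$ from $(\cald(G(x)),|\cdot|_x)$ to
$K$. The relation $z=B_yk$ says that $z\perp\ker G(y)$ and that $(z,G(x)k)$ is in
the graph of $G(y)$. So $B_y$ has closed graph and is bounded. Since
$G(x)k_n\to0$, the set $S:=\{x+rG(x)k_n:\ |r|\le1,\ n\ge1\}$ is compact. By
Assumption~\ref{as:G}, the family $\{w(y)B_y\}_{y\in S}$ is pointwise bounded.
The uniform boundedness principle gives \eqref{eq:unif}.

Lemma~\ref{lem:mv} and \eqref{eq:unif} yield
$|\rho_x(f_s,k_n)|/\varepsilon_n\le(\kappa+w(x))g(s)$. For each $s>0$ this
quotient tends to $0$, because $f_s\in\Fre$ and $|k_n|\le\varepsilon_n$. By
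\eqref{eq:grad} and dominated convergence,
\[
\frac{\rho_x(u,k_n)}{\varepsilon_n}
=\int_0^\infty\frac{\rho_x(f_s,k_n)}{\varepsilon_n}\,ds\longrightarrow0 .
\qedhere
\]
\end{proof}

\begin{Remark}\label{rem:compare}\leavevmode
\begin{enumerate}[(i)]
\item Theorem~\ref{th:main}(i) contains \cite[Th.~3.8(i)]{FG}, with the same
contraction constant $Lc(\lambda)$. The following hypotheses of \cite{FG} were
not used: the semigroup law, joint measurability of $P_s[\psi](x)$ in $(s,x)$,
measurability of its $G$-gradient, a common domain for the $G(x)$, and
continuity of $y\mapsto G(y)^{-1}h$.
\item The proof does without the completeness of the space of weakly continuous
fields \cite[Prop.~2.1]{FG}, Bochner integration, and the equation for the
second unknown.
\item Theorem~\ref{th:main}(ii) gives every assertion of
\cite[Th.~3.8(ii)]{FG} except one: outside cases (a) and (b), the remainder is
$o(|k|_x)$ rather than $o(|k|)$. That assertion is false in general, as
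Section~\ref{sec:ex} shows. In \cite{FG} it rests on the Fr\'echet half of
Proposition~2.9, which is said to follow like the Gateaux half. However, the
dominating function found there depends on the direction, and a uniform bound
such as \eqref{eq:unif} is missing.
\end{enumerate}
\end{Remark}

\subsection*{Strong Feller case}

If the semigroup also smooths measurable functions, no continuity of $F_0$ has
to be assumed. The next result is \cite[Th.~3.10]{FG}, with the same correction
in part (ii).

\begin{Theorem}
Replace $C_m(H)$ by $B_m(H)$ in Assumption~\ref{as:P} and in the inclusion
required in Theorem~\ref{th:main}(ii). Then both parts of Theorem~\ref{th:main}
hold with Borel measurability of $F_0$ in place of the continuity hypotheses.
\end{Theorem}

\begin{proof}
The study of $R_\lambda\psi$ above used the continuity of $P_s[\psi]$ for $s>0$,
but never that of $\psi$. So it applies to $\psi\in B_m(H)$. If $v\in\Gat$, the
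map $x\mapsto(x,v(x),\nabla^Gv(x))$ is Borel: truncating $\nabla^Gv$ in an
orthonormal basis of $K$ exhibits it as a pointwise limit of continuous maps.
Hence $N(v)\in B_m(H)$, and Steps 2 and 3 apply in $B_m(H)$.
\end{proof}

\section{Failure of $G$-Fr\'echet regularity for unbounded $G$}\label{sec:ex}

In the two examples below all hypotheses of \cite[Th.~3.8(ii)]{FG} hold,
including those listed in Remark~\ref{rem:compare}(i), yet for no $\lambda>0$ is
there a mild solution in $\Fre$. In both, $F_0$ depends only on $x$, so the only
candidate is $v=R_\lambda F_0$. The letter $C$ denotes constants that may change
from line to line.

\subsection{The case of the Ornstein-Uhlenbeck semigroup}

We use the operators of the Neumann boundary control problem in
\cite[Ex.~5.3]{FG}, with $\delta=1$ and $\varepsilon=1/12$.

\begin{Example}
Let $H=K=L^2(0,\pi)$ and let $A$ be the Neumann Laplacian, so that
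$Ae_n=-n^2e_n$ for an orthonormal basis $(e_n)_{n\ge0}$. Take
\[
G=(I-A)^{1/3},\qquad m=4,\qquad F_0(x,y,z)=|x|^4 .
\]
The transition semigroup of $dX=AX\,ds+dW$, with $W$ a cylindrical Wiener
process, is
\[
P_s[\psi](x)=\E\,\psi(e^{sA}x+Y_s),\qquad
Y_s:=\sum_{n\ge0}\sqrt{q_n(s)}\,\xi_ne_n,\qquad q_n(s):=\int_0^se^{-2n^2r}dr,
\]
where the $\xi_n$ are independent standard Gaussian variables.

\smallskip
\emph{The hypotheses hold.} This is an instance of \cite[Cor.~4.12]{FG}; we
recall the standard computation. Since $\sum_nq_n(s)\le1+s$, Minkowski's
inequality gives $\E|Y_s|^8\le C(1+s)^4$. So, for $\psi\in C_4(H)$, the map
$x\mapsto\psi(e^{sA}x+Y_s)$ is continuous into $L^2(\Omega)$, with norm at most
$Ce^sw(x)\|\psi\|$. For $s>0$ define a diagonal operator by
\[
\Gamma_se_n:=q_n(s)^{-1/2}e^{-n^2s}(1+n^2)^{1/3}e_n .
\]
Jensen's inequality gives $q_n(s)\ge se^{-n^2s}$. Hence the norm of $\Gamma_s$
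is at most $s^{-1/2}+s^{-5/6}$.

Write $\xi(h):=\sum_n\ip{h}{e_n}\xi_n$ for $h\in H$. By the Cameron-Martin
formula \cite[Th.~1.3.6]{DZ}, shifting each $\xi_n$ by $\ip{h}{e_n}$ multiplies
their joint law by $e^{\xi(h)-|h|^2/2}$. For $k\in\cald(G)$ and $h=\Gamma_sk$,
this gives
\[
P_s[\psi](x+Gk)=\E\big[\psi(e^{sA}x+Y_s)\,e^{\xi(h)-|h|^2/2}\big].
\]
Moreover $\E\,|e^{\xi(h)-|h|^2/2}-1-\xi(h)|^2=e^{|h|^2}-1-|h|^2=O(|h|^4)$ as
$h\to0$. By the Cauchy-Schwarz inequality, $P_s[\psi]\in C_4^{1,G}(H)$, with
\[
\ip{\nabla^GP_s[\psi](x)}{k}=\E\big[\psi(e^{sA}x+Y_s)\,\xi(\Gamma_sk)\big],
\]
and Assumption~\ref{as:P}(iii) holds with $a=a_G=1$ and
$\gamma_G(s)=C(s^{-1/2}+s^{-5/6})$. By Fubini's theorem, $P_s[\psi](x)$ and the
coordinates of its $G$-gradient are jointly measurable in $(s,x)$.

\smallskip
\emph{The conclusion fails.} Let $\lambda>0$ and
$v(x)=\int_0^\infty e^{-\lambda s}\,\E|e^{sA}x+Y_s|^4\,ds$. The law of $Y_s$ is
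symmetric, so $v$ is even and its $G$-gradient at $0$ can only be $0$. By
symmetry again, for $y\in H$,
\[
\E|y+Y_s|^4=\E\big[(|y|^2+|Y_s|^2)^2+4\ip{y}{Y_s}^2\big]\ge|y|^4+\E|Y_s|^4 .
\]
Take $k_n:=n^{-1/9}e_n$ for $n\ge1$. Then $|k_n|\to0$, whereas
\[
\frac{v(Gk_n)-v(0)}{|k_n|}
\ge\frac1{|k_n|}\int_0^\infty e^{-\lambda s}|e^{sA}Gk_n|^4\,ds
=\frac{(1+n^2)^{4/3}}{n^{1/3}(\lambda+4n^2)}\longrightarrow\infty .
\]
Thus $v$ is not $G$-Fr\'echet differentiable at $0$.
\end{Example}

\subsection{The case of small growth or variable $G$}

The next semigroup is artificial. It shows that, under the hypotheses of the
theorem, neither condition in case (b) can be dropped: the conclusion can fail
for constant $G$ and any $m>0$, and also for variable $G$ and $m=0$.

\begin{Example}
Let $H=K=\ell^2$, with basis $(e_n)_{n\ge1}$. Let $G_0e_n=4^ne_n$, on its
maximal domain, and
\[
G(x):=(1+|x|)^{-p}G_0,\qquad\text{where } p\in\{0,1\}\text{ and } m+p>0 .
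\]
These operators have a common domain and range $H$, and $G(x)^{-1}$ depends
continuously on $x$. Choose a smooth $\chi:\R\to[0,1]$ with $\chi(0)=1$ and
$\chi=0$ on $[1/16,\infty)$. The functions $\theta_n(z):=\chi(|2^nz-e_n|^2)$ have
disjoint supports, and $|D\theta_n|\le C2^n$. Put $y_n:=2^ne_n$,
$\alpha_n:=2^{n(m+1)}$, $P_0:=I$ and, for $s>0$,
\[
P_s[\psi](x):=\Phi_s(G_0^{-1}x),\qquad
\Phi_s(z):=\sum_{n\ge1}e^{-\alpha_ns}\psi(y_n)\theta_n(z).
\]

\emph{The hypotheses hold.} Since $\theta_n(G_0^{-1}y_j)=\delta_{nj}$, the
family $(P_s)$ is a semigroup. The series and its derivative in $z$ converge
uniformly for $z\in H$ and $s$ bounded away from $0$. Hence $P_s[\psi]$ is
$G$-Fr\'echet differentiable, with gradient $(1+|x|)^{-p}D\Phi_s(G_0^{-1}x)$, and
both the function and its gradient are continuous on $(0,\infty)\times H$. If
$G_0^{-1}x$ is in the support of $\theta_n$, then $|x|\ge\frac34\,2^n$, so
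$w(y_n)\le Cw(x)$ and $(1+|x|)^{-p}\le C2^{-np}$. This gives
Assumption~\ref{as:P}(iii) with $a=a_G=0$ and the decreasing function
\[
\gamma_G(s)=C\sum_{n\ge1}2^{n(1-p)}e^{-\alpha_ns},\qquad
\int_0^\infty\gamma_G(s)\,ds=C\sum_{n\ge1}2^{-n(m+p)}<\infty .
\]

\emph{The conclusion fails.} Take $F_0(x,y,z)=w(x)$ and $\lambda>0$. Then
\[
v(x)=\sum_{n\ge1}\frac{w(y_n)}{\lambda+\alpha_n}\,\theta_n(G_0^{-1}x).
\]
For each $j$ we have $v(te_j)=0$ when $|t|$ is small, so the $G$-gradient of $v$
at $0$ can only be $0$. But $k_n:=2^{-n}e_n$ tends to $0$, $G(0)k_n=y_n$, and
\[
\frac{v(G(0)k_n)-v(0)}{|k_n|}=\frac{2^nw(y_n)}{\lambda+\alpha_n}
\ge\frac{\alpha_n}{\lambda+\alpha_n}\longrightarrow1 .
\]
\end{Example}

\end{document}
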